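\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Distortion of snowflakes near the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\theta$-snowflake of an $s$-dimensional metric space has no bi-Lipschitz embedding into $\R^n$ when $\theta<s/n$. We show that as $\theta$ decreases to $s/n$, the least distortion of an embedding has exact order $1/(n\theta-s)$. This holds for every compact connected Ahlfors $s$-regular space whose Nagata dimension is less than $n/2$. The lower bound holds for all doubling spaces. It shows that the von Koch curves are optimal, up to a constant factor, among planar embeddings of the snowflaked line.
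\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a metric space and $0<\theta<1$. The \emph{snowflake} $X^\theta$ is the set $X$ with the metric $d^\theta$. We write $c_n(X^\theta)$ for the infimum of the numbers $D$ for which some map $f\colon X\to\R^n$ satisfies
\begin{equation}\label{bilip}
d(x,x')^\theta\le \abs{f(x)-f(x')}\le D\,d(x,x')^\theta \qquad\text{for all } x,x'\in X.
\end{equation}
The space $X$ is \emph{doubling} with constant $N$ if every ball can be covered by $N$ balls of half the radius. In this case Assouad's theorem~\cite{As} says that $c_n(X^\theta)$ is finite for large $n$. On the other hand, if $X$ has Hausdorff dimension $s$, then~\eqref{bilip} forces $\theta\ge s/n$. We call $s/n$ the \emph{critical exponent}. As $\theta$ approaches it, the image of $X$ must nearly fill the space.

Our problem is to find the order of $c_n(X^\theta)$ in this regime. It has two parts.
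\begin{enumerate}[(I)]
\item\label{q1} How much distortion does a nearly space-filling embedding require?
\item\label{q2} Is there an embedding with no more distortion than that?
\end{enumerate}

The problem arises already for the line. Assouad~\cite[Proposition~4.12]{As} found that $\R^\theta$ embeds into $\R^n$ precisely when $\theta>1/n$. In the plane, the von Koch curves give
\begin{equation}\label{koch}
c_2(\R^\theta)=O\Big(\frac1{2\theta-1}\Big),\qquad \tfrac12<\theta<1,
\end{equation}
which Naor and Ren~\cite[\S2]{NR} record as the best known upper bound. For other spaces much of the literature concerns the opposite regime $\theta\to1$. There David and Toro~\cite{DT} embedded $(\R^k)^\theta$ into $\R^{k+1}$, Naor and Neiman~\cite{NN} made the dimension in Assouad's theorem independent of $\theta$, and Tao~\cite{Ta} obtained the optimal distortion for the Heisenberg group in bounded dimension. See~\cite{DPT} for a survey. At the critical exponent, Badger and Palmer~\cite{BP} and Shchepin~\cite{Sh} recently constructed $k/n$-H\"older maps of $[0,1]^k$ onto $[0,1]^n$, $k<n$. Such maps are never injective.

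Two notions enter our main result. The space $X$ is \emph{Ahlfors $s$-regular} if it carries a Borel measure $\mu$ with $\mu(B(x,r))\asymp r^s$ for $0<r\le\diam X$. The \emph{Nagata dimension} $\dim_N X$ is the least integer $\nu$ for which there is a constant $C$ with the following property: for every $r>0$ the space has a cover by sets of diameter at most $Cr$, such that each set of diameter at most $r$ meets at most $\nu+1$ of them~\cite{LS}.

\begin{theorem}\label{main}
Let $X$ be a compact, connected, Ahlfors $s$-regular space with more than one point. Suppose that $n>s$ and $n\ge 2\dim_N X+1$. Then there exist $\theta_1\in(s/n,1)$ and $C\ge1$ such that
\begin{equation}\label{mainest}
\frac{1}{C(n\theta-s)}\le c_n(X^\theta)\le \frac{C}{n\theta-s}\qquad\text{for } \frac sn<\theta\le\theta_1 .
\end{equation}
\end{theorem}

Le Donne and Rajala~\cite{LR} proved that $\dim_N X\le s$ here, so the theorem applies whenever $n>2s$. It also applies to the Sierpi\'nski carpet for all $n\ge3$. For closed balls of the Heisenberg group, where $s=4$ and $\dim_N X=3$ by~\cite{LR}, it applies for all $n\ge7$.

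The answer to~\eqref{q1} needs none of the topological assumptions. The \emph{Assouad dimension} $\dim_A X$ is the infimum of all $t$ for which there is $C$ such that every set of diameter $R$ can be covered by $C(R/r)^t$ balls of radius $r$, for $0<r\le R$. It is not smaller than the Hausdorff dimension.

\begin{theorem}\label{lower}
Let $X$ be doubling with constant $N$. If $f\colon X\to\R^n$ satisfies~\eqref{bilip}, then
\[
\frac{\dim_A X}{\theta}\le n-\frac cD .
\]
The constant $c=c(n,N,\theta)>0$ is uniform for $\theta$ in compact subsets of $(0,1)$.
\end{theorem}

\begin{corollary}\label{eucl}
If $n\ge 2k$, then $c_n((\R^k)^\theta)\asymp 1/(n\theta-k)$ as $\theta$ decreases to $k/n$. In particular, the bound~\eqref{koch} is sharp.
\end{corollary}

Most of the paper deals with~\eqref{q2}. We first work at the critical exponent, and keep distant parts of $X$ apart by slits of zero width, which cost no volume. The slits of $m$ consecutive generations are then opened to relative width $1/m$, at the cost of a bounded factor in volume. This cost can be paid once every $m\asymp1/(n\theta-s)$ generations.

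Several ingredients are borrowed. The Lov\'asz local lemma was used for snowflake embeddings in~\cite{NN}. Putting a nerve in general position goes back to the Menger--N\"obeling theorem, and quantitative versions appear in~\cite{GG}. Inner metrics of slit squares were used by Merenkov~\cite{Me}. The proof of Theorem~\ref{lower} is akin to the dimension estimates that follow from Hardy's inequality~\cite{KZ}.

The general position argument is unavailable in small codimension, and we leave that case open.

\begin{conjecture}
Corollary~\ref{eucl} also holds for $k<n<2k$.
\end{conjecture}

\section{Preliminaries}

From now on $\abs{\cdot}$ is the maximum norm on $\R^n$; this changes $c_n$ by a factor of at most $\sqrt n$. Lebesgue measure is denoted by $\lambda$, and balls are open. A \emph{dyadic} number is an integer power of $2$. A \emph{$\rho$-net} is a maximal set $\{x_i\}\subset X$ with mutual distances at least $\rho$. To a net we associate the $1/\rho$-Lipschitz functions
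\begin{equation}\label{bump}
\psi_i(x)=\min\big\{1,\,(2-d(x,x_i)/\rho)^+\big\}.
\end{equation}
Each $\psi_i$ vanishes outside $B(x_i,2\rho)$, and $\max_i\psi_i\equiv1$.

Except in Section~\ref{seclower}, $X$ and $n$ are as in Theorem~\ref{main}. We normalize $\diam X=\mu(X)=1$ and put $\nu=\dim_N X$. Connectedness gives $\nu\ge1$, hence $n\ge3$. The letters $C,c$ stand for positive constants which depend only on $X$ and $n$, unless other parameters are shown. Their values may change between occurrences.

We need two classical results.

\begin{theorem}\label{christ}\cite[Theorem 11]{Ch}
There is $\alpha>0$ such that for each $0<\rho\le1$ one can cover $\mu$-almost all of $X$ by finitely many disjoint nonempty open sets $Q$ of diameter at most $\rho$ with
\[
\mu\{x\in Q\colon \dist(x,X\setminus Q)\le t\rho\}\le Ct^\alpha\mu(Q),\qquad t>0.
\]
\end{theorem}

\begin{theorem}[Lov\'asz local lemma]\label{lll}\cite[Corollary 5.1.2]{AS}
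Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $\Delta$ of the others. If $ep(\Delta+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

The Nagata dimension is used through the following standard lemma.

\begin{lemma}\label{pou}
For every $\rho$-net there is a partition of unity $\{\varphi_i\}$ such that $\varphi_i$ vanishes outside $B(x_i,3\rho)$, at most $\nu+1$ of the functions are nonzero at any point, and $\sum_i\abs{\varphi_i(x)-\varphi_i(x')}\le Cd(x,x')/\rho$.
\end{lemma}

\begin{proof}
Cover $X$ by nonempty sets $A$ of diameter at most $\rho$ so that each set of diameter at most $r=c\rho\le\rho$ meets at most $\nu+1$ of them. At any point, at most $\nu+1$ of the functions $(r/2-\dist(\cdot,A))^+$ are nonzero, and their sum is at least $r/2$. Divide them by this sum. Assign each $A$ to a net point within $\rho$ of it, and add up the functions assigned to $x_i$.
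\end{proof}

\begin{definition}
Let $a$ be dyadic. An \emph{$a$-cell} is a closed cube of the grid $a\Z^n$. A \emph{face} always means a closed $(n-1)$-dimensional face. An \emph{$a$-wall} $W$ is a finite union of faces of $a$-cells. For $y,y'\notin W$, let $d_W(y,y')\in[0,\infty]$ be the infimum of the lengths of paths from $y$ to $y'$ that avoid $W$. The graph $\Gamma=\Gamma(W,a)$ has the $a$-cells as vertices, two cells being adjacent if they have a common face that is not contained in $W$.
\end{definition}

An $a$-wall is also an $a'$-wall for dyadic $a'\le a$. For maps $f,f'$ on $X$ we write $d_W(f,f')=\sup_x d_W(f(x),f'(x))$. Cells that contain a common point outside $W$ are within distance $n$ in $\Gamma$, and a path of length less than $a$ meets at most $2^n$ cells. This gives the first two of the following facts. The third is checked one coordinate at a time.
\begin{enumerate}
\item[(W1)] If a path of length at most $ta$ avoids $W$, then any two cells that it meets are within distance $2^n(t+1)$ in $\Gamma$.
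\item[(W2)] If $\dist(y,W)\ge a/4$, then any two cells that meet $B(y,a/4)$ are within distance $n$ in $\Gamma$.
\item[(W3)] Let a point move in a cell, each coordinate going monotonically toward that of the center. If its distance from some cell or face is initially at least $r$, where $r\le a/2$, then it remains so. The segment between the centers of two adjacent cells is at distance at least $a/2$ from $W$ and from all other cells.
\end{enumerate}

Let $P$ be the stochastic matrix with $P(q,q')=4^{-n}$ for adjacent cells and $P(q,q)=1-4^{-n}\deg q$. It is symmetric. The entry $P^t(q,q')$ is a multiple of $4^{-nt}$, and is positive exactly when $\dist_\Gamma(q,q')\le t$.

Finally, for a face $F$ of an $a$-cell let $F^+$ be the set of points in the hyperplane of $F$ at distance at most $a/4$ from $F$. Replacing each face $F$ of an $a$-wall $S$ with $F^+$ produces an $(a/4)$-wall $S^+$.

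\section{Proof of Theorem~\ref{lower}}\label{seclower}

We will bound the cardinality of a $\rho$-net in a subset of diameter $1$. The bound depends only on $n,N,\theta,D,\rho$, so by scaling it controls the Assouad dimension. After passing to that subset and completing it, we may assume that $X$ is compact with $\diam X=1$. In this section $C$ depends on $n$, $N$ and, locally uniformly, on $\theta$. Put
\[
p=1/\theta>1,\qquad t(y)=\dist(y,f(X)).
\]
We claim that
\begin{equation}\label{hardy}
\lambda\{t\le r/4\}\le CD\int_{\{t<r\}}\Big(\frac{t(y)}r\Big)^{p-1}dy,\qquad 0<r\le1.
\end{equation}

Let us first derive the theorem from~\eqref{hardy}. For $0<\varkappa\le1$ and $0<h\le 1$ consider the finite integral
\[
I_h=\int_{\{t<1\}}\max(h,t(y))^{-\varkappa}\,dy .
\]
Multiply~\eqref{hardy} by $r^{-\varkappa-1}$ and integrate over $h\le r\le1$. By Fubini's theorem, the left side becomes
\[
\frac1\varkappa\int_{\{t\le1/4\}}\big(\max(h,4t)^{-\varkappa}-1\big)\,dy\ \ge\ \frac1\varkappa\Big(\frac{I_h}4-\lambda\{t<1\}\Big),
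\]
while the right side is at most $CDI_h/(p-1)$. With $\varkappa=c/D$ and $c$ small, it follows that $I_h\le8\lambda\{t<1\}\le CD^n$. Hence $\lambda\{t\le h\}\le CD^nh^\varkappa$. The image of a $\rho$-net is $\rho^\theta$-separated. Taking $h=\rho^\theta$, we see that the net has at most $CD^n\rho^{-\theta(n-\varkappa)}$ points, as required. \qed

\begin{proof}[Proof of~\eqref{hardy}]
Take a $\rho$-net with $\rho=r^p$. Using the functions~\eqref{bump}, define the Lipschitz functions
\[
w_i(y)=\max_{x\in X}\Big(\psi_i(x)-\Big(\frac{2\abs{y-f(x)}}r\Big)^p\Big)^+,\qquad y\in\R^n.
\]
If $t(y)\le r/4$, then $w_i(y)\ge1/2$ for some $i$. If $w_i(y)>0$, then $\abs{y-f(x)}<r/2$ for some $x\in B(x_i,2\rho)$. Thus $t(y)<r$ and $\abs{y-f(x_i)}\le3Dr$. If also $w_l(y)>0$, the lower bound in~\eqref{bilip} gives $d(x_i,x_l)<5\rho$. So at most $C$ of the functions $w_i$ are positive at any point.

Suppose that $w_i(y)>0$, let $x$ attain the maximum, and put $\ell=\abs{y-f(x)}$. Choose $x'$ with $\abs{y-f(x')}=t=t(y)$. Comparison of $x$ with $x'$ yields
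\[
(2\ell)^p-(2t)^p\le r^p\big(\psi_i(x)-\psi_i(x')\big)\le d(x,x')\le(\ell+t)^p .
\]
Therefore $(2\ell)^p\le(\ell+3t)^p$, that is, $\ell\le3t$. Since the same $x$ can be used at points near $y$, we obtain
\[
\abs{\partial_1w_i(y)}\le p\,2^p\ell^{p-1}r^{-p}\le Ct(y)^{p-1}r^{-p}
\]
whenever the derivative exists. The size of the support of $w_i$ implies $\int w_i\le6Dr\int\abs{\partial_1w_i}$. Summation over $i$ proves~\eqref{hardy}.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{eucl}}

The lower bound in~\eqref{mainest} follows from Theorem~\ref{lower}. The embedding that gives the upper bound will be a limit of maps of the following kind.

\begin{definition}
An \emph{arrangement} $(W,f,V,a,\rho)$ consists of dyadic numbers $V$ and $a$, a number $0<\rho\le1$, an $a$-wall $W$, and a map $f\colon X\to\R^n$ such that $\dist(f(X),W)\ge a/4$ and
\begin{equation}\label{lip}
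\abs{f(x)-f(x')}\le\frac{a}{100\rho}\,d(x,x')\qquad\text{whenever } d(x,x')\le10\rho.
\end{equation}
Its \emph{grain} is $\gamma=V\rho^s/a^n$. It has \emph{range $R$} if there is a measure $\pi$ on $X\times\R^n$ with first marginal $V\mu$ and second marginal at most $\lambda$, such that
\[
d_W(f(x),y)\le Ra\qquad\text{for $\pi$-a.e. } (x,y).
\]
\end{definition}

Thus the mass $V\mu$, placed in $\R^n$ by $f$, can be spread to density at most $1$ by moving it a distance $Ra$ without crossing the wall. One can always decrease $\rho$, and with it the grain, without affecting the range.

We use two operations on arrangements. Their proofs are given in Sections~\ref{secspread} and~\ref{secwall}. The first one passes to a finer scale.

\begin{lemma}\label{spread}
For each $R\ge1$ there is $L=L(R)\ge1$, and for each dyadic $K\ge2$ there is $\gamma_0(R,K)>0$, with the following property. If $(W,f,V,a,\rho)$ has range $R$ and grain at most $\gamma_0(R,K)$, then there is an arrangement
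\[
\Big(W,\ f',\ V,\ \frac aK,\ \frac{\rho}{LK}\Big)
\]
of range $3$ such that $d_W(f,f')\le La$.
\end{lemma}

This operation multiplies the grain by $K^{n-s}L^{-s}$. Since $n>s$ and $L$ does not depend on $K$, we can fix a dyadic $K_0\ge2$ with $K_0^{n-s}\ge2L(3)^s$. Put $\gamma_*=\gamma_0(3,K_0)$. An arrangement is called \emph{standard} if it has range $3$ and grain $\gamma_*$.

Any arrangement of range $R$ and grain $\gamma$ can be \emph{standardized} as follows. Decrease $\rho$ to make the grain $\min(\gamma,\gamma_0(R,2))$, and apply Lemma~\ref{spread} with $K=2$. While the grain is less than $\gamma_*$, apply the lemma with $K=K_0$; each application at least doubles the grain. At the end decrease $\rho$ to make the grain equal to $\gamma_*$. This procedure preserves $W$ and $V$. It divides $a$ and $\rho$ by factors which are at least $2$ and are determined by $R$ and $\gamma$. The resulting map $f'$ satisfies
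\begin{equation}\label{stand}
d_W(f,f')\le (L(R)+L(3))\,a,
\end{equation}
a bound that does not involve $\gamma$.

The second operation puts walls between distant parts of $X$. Like the first, it leaves $V$ unchanged.

\begin{lemma}\label{wall}
There are constants $R_1\ge1$, $c_1\in(0,1)$ and a dyadic $b<1$ with the following property. For every standard arrangement $(W,f,V,a,\rho)$ there exist a $ba$-wall $S\supset W$ and an arrangement $(S^+,f',V,ba/4,c_1\rho)$ of range $R_1$ such that $d_W(f,f')\le a$ and
\begin{equation}\label{sep}
d(x,x')\le C\rho\Big(1+\frac{d_S(f'(x),f'(x'))}{a}\Big),\qquad x,x'\in X.
\end{equation}
\end{lemma}

Lemma~\ref{wall} followed by standardization turns one standard arrangement into another. It divides $a$ and $\rho$ by fixed numbers $A,B\ge2$. We now repeat this $m$ times and open the walls.

\begin{proposition}\label{block}
There are constants $c_2,C_2>0$ and a dyadic $c_0\le1/4$ with the following property. Let $(W_0,f_0,V,a_0,\rho_0)$ be standard, let $m\ge1$, and put $a_j=A^{-j}a_0$, $\rho_j=B^{-j}\rho_0$. Then there is a map $g\colon X\to\R^n$ such that $\abs{g-f_0}\le C_2a_0$ and, for $0\le j<m$,
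\begin{align}
\abs{g(x)-g(x')}&\le C_2a_j &&\text{if } d(x,x')\le\rho_j,\label{up}\\
\abs{g(x)-g(x')}&\ge c_2\Big(\frac{a_j}m+a_m\Big)&&\text{if } d(x,x')\ge C_2\rho_j.\label{low}
\end{align}
Moreover, for every dyadic $\tau\le1$,
\begin{equation}\label{restart}
(\varnothing,\ g,\ c_0\tau^nV,\ \tau a_m,\ \tau\rho_m/2)
\end{equation}
is an arrangement of range $1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{wall} to $(W_j,f_j,V,a_j,\rho_j)$ to obtain $S_j$ and $f_j'$. Standardization gives the next arrangement, with $W_{j+1}=S_j^+$. The walls increase, and so do their path metrics. Summing the displacements, we find
\begin{equation}\label{moves}
d_{W_j}(f_j,f_m)\le Ca_j,\qquad d_{S_j}(f_j',f_m)\le Ca_j .
\end{equation}

For a face $F$ of the $ba_j$-wall $S_j$, lying in the hyperplane $y_l=z$, put
\[
\beta_F(y)=\big(ba_j/4-\dist(y,F)\big)^+,\qquad u_F(y)=\operatorname{sign}(y_l-z)\,\beta_F(y)\,e_l .
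\]
The field $u_F$ is locally $1$-Lipschitz outside $F^+$. Let $u_j=\sum_Fu_F$. The supports of the summands have bounded overlap, so for some $C_3=C_3(n)\ge1$
\begin{equation}\label{ulip}
\abs{u_j}\le C_3a_j,\qquad \abs{u_j(y)-u_j(y')}\le C_3\,d_{W_{j+1}}(y,y').
\end{equation}

Take points $y,y'$ that differ in every coordinate and lie off the hyperplanes of all these faces. Let $\sigma\in\{\pm1\}^n$ be the vector of signs of $y'-y$. If the two points are on the same side of the hyperplane of $F$, then $\langle\sigma,u_F(y')-u_F(y)\rangle\ge-\abs{y-y'}$. Otherwise this inner product equals $\beta_F(y)+\beta_F(y')\ge0$, and it is at least $ba_j/2-\abs{y-y'}$ when the segment $[y,y']$ meets $F$. Only boundedly many faces make a nonzero contribution. After increasing $C_3$, we get
\begin{equation}\label{mono}
\langle\sigma,u_j(y')-u_j(y)\rangle\ge-C_3\abs{y-y'}+
\begin{cases} ba_j/2&\text{if $[y,y']$ meets $S_j$,}\\ 0&\text{otherwise.}\end{cases}
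\end{equation}

Define
\[
G(y)=y+\sum_{j=0}^{m-1}\varepsilon_ju_j(y),\qquad \varepsilon_j=\frac1{4C_3}\Big(\frac1m+2^{j-m}\Big),\qquad g=G\circ f_m .
\]
Note that $C_3\sum\varepsilon_j\le1/2$ and $\langle\sigma,y'-y\rangle\ge\abs{y-y'}$. Also, $d_{S_j}(y,y')=\abs{y-y'}$ if $[y,y']$ misses $S_j$. Hence~\eqref{mono} implies, for every $j$,
\begin{equation}\label{expand}
2n\abs{G(y)-G(y')}\ge\max\Big\{\abs{y-y'},\ \min\big(d_{S_j}(y,y'),\,b\varepsilon_ja_j\big)\Big\}.
\end{equation}
By continuity this holds for all $y,y'\notin W_m$.

The bound on $\abs{g-f_0}$ follows from~\eqref{moves} and~\eqref{ulip}. Suppose $d(x,x')\le\rho_j$. Then the segment $[f_j(x),f_j(x')]$ avoids $W_j$, so $d_{W_j}(f_m(x),f_m(x'))\le Ca_j$. We apply the second inequality of~\eqref{ulip} to $u_i$ for $i<j$, and the first one for $i\ge j$. This gives~\eqref{up}.

If $d(x,x')\ge C_2\rho_j$ with $C_2$ large, then~\eqref{sep} and~\eqref{moves} show that $d_{S_j}(f_m(x),f_m(x'))\ge a_j$. Now~\eqref{low} follows from~\eqref{expand}, because $2^{j-m}a_j\ge a_m$.

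It remains to check~\eqref{restart}. When $d(x,x')\le10\rho_m$, the segment $[f_m(x),f_m(x')]$ avoids $W_m$, and $G$ is $2$-Lipschitz on it. This yields~\eqref{lip}. By~\eqref{expand}, the preimage under $g$ of a $\tau a_m$-cell is mapped by $f_m$ into a cube of side $2na_m$. The $m$th arrangement has range $3$, so this preimage has $V\mu$-measure at most $(2n+6)^na_m^n$. Choose $c_0\le(2n+6)^{-n}$. Then its $c_0\tau^nV\mu$-measure is at most the volume of the cell, and can be spread uniformly over the cell.
\end{proof}

\begin{proof}[Proof of the upper bound in~\eqref{mainest}]
Begin by standardizing the arrangement $(\varnothing,0,1,1,1)$, which has range $1$. Then repeat the following cycle: apply Proposition~\ref{block} with some $m$, and standardize~\eqref{restart}. The number $\tau$ will be the same in all cycles, while $m$ may vary.

Let $g$ and $\tilde g$ be the maps produced by two consecutive cycles. By~\eqref{stand} and Proposition~\ref{block} we have $\abs{\tilde g-g}\le C\tau a_m$, where $a_m$ refers to the earlier cycle and $C$ is independent of $\tau$. The numbers $a_m$ decrease at least by half from one cycle to the next. So the maps $g$ converge uniformly to a bounded map $\Phi$, and we can fix $\tau$ so small that in every cycle
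\begin{equation}\label{tail}
\abs{\Phi-g}\le c_2a_m/2 .
\end{equation}
With $\tau$ fixed, the passage to the next cycle replaces $V$ by $V/\Lambda$ and $\rho_m$ by $\rho_m/B_1$. Here $\Lambda=1/(c_0\tau^n)\ge4$ and $B_1\ge2$ are constants.

Let $\varepsilon=n\theta-s$. We take $\theta_1$ so close to $s/n$ that $\varepsilon\le1$, that $(BB_1)^\varepsilon\le2$, and that $\rho_0^\varepsilon\ge1/2$ in the first cycle. In each cycle let $m$ be the least integer with $\rho_m^\varepsilon\le V/\Lambda$. By induction, every cycle begins with $V/2\le\rho_0^\varepsilon\le V$. Consequently $1\le m\le C/\varepsilon$, and $V\asymp\rho_j^\varepsilon$ for $0\le j\le m$. Since $\gamma_*a_j^n=V\rho_j^s$, we have $a_j\asymp\rho_j^\theta$.

Now~\eqref{up}, \eqref{low} and~\eqref{tail} give, in every cycle and for $0\le j<m$,
\begin{align*}
\abs{\Phi(x)-\Phi(x')}&\le C\rho_j^\theta&&\text{if } d(x,x')\le\rho_j,\\
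\abs{\Phi(x)-\Phi(x')}&\ge c\,\varepsilon\rho_j^\theta&&\text{if } d(x,x')\ge C_2\rho_j .
\end{align*}
These numbers $\rho_j$, collected over all cycles, form a sequence that starts at a constant and decreases to $0$, with consecutive ratios at most $BB_1$. As $\diam X=1$ and $\abs\Phi\le C$, it follows that
\[
c\,\varepsilon\,d(x,x')^\theta\le\abs{\Phi(x)-\Phi(x')}\le C\,d(x,x')^\theta\qquad\text{for all } x,x'\in X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{eucl}]
The lower bound is a case of Theorem~\ref{lower}. For $n\ge2k+1$ apply Theorem~\ref{main} to the cube $[-1,1]^k$, then pass to $\R^k$ by dilations and the Arzel\`a--Ascoli theorem. For $n=2k$ take the product of $k$ embeddings satisfying~\eqref{koch}.
\end{proof}

\section{Redistribution of mass}\label{secspread}

We cut $X$ into small pieces and send the bulk of each piece to a random destination. The thin collars of the pieces are blurred by a random translation. Since the grain is small, the image measure is then close to its mean.

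\begin{proof}[Proof of Lemma~\ref{spread}]
Rescale so that $a=1$; this replaces $V$ by $V/a^n$. Write $\mu_V=V\mu$ and $\Gamma=\Gamma(W,1)$. The definitions of grain and range give
\begin{equation}\label{mass}
\mu_V(B(x,5\rho))\le C\gamma,\qquad \mu_V\{x\colon\abs{f(x)-y}\le r\}\le(2r+2R)^n .
\end{equation}

\textbf{Step 1: a random map.} Take a $\rho$-net and independent random vectors $U_i$, uniformly distributed in $[0,1]^n$. Put $U(x)=\sum_i\psi_i(x)U_i$. For each $x$ one of the coefficients equals $1$, so $U(x)$ is uniformly distributed modulo $\Z^n$. Apply the function $z\mapsto\frac14(\dist(z,\Z)-\frac14)$ to each coordinate of $U(x)$ and call the result $\xi(x)$. Then $\xi$ is $C/\rho$-Lipschitz, and each $\xi(x)$ is uniformly distributed in $[-\frac1{16},\frac1{16}]^n$.

For each set $Q$ from Theorem~\ref{christ} choose $x_Q\in Q$ and a cell $q_Q^0$ containing $f(x_Q)$. Let $q_Q$ be a random cell, equal to $q$ with probability $\pi(Q\times q)/\mu_V(Q)$. By~\eqref{lip} and (W1), $\dist_\Gamma(q_Q^0,q_Q)\le t_1$ for an integer $t_1=t_1(R)$. Put $t=t_1+n$, and let $\Omega(q)$ be the union of the cells within distance $t$ of $q$ in $\Gamma$. Given $q_Q=q$, choose a random point $y_Q\in\Omega(q)$ with a density $h_{Q,q}$, which will be specified in Step 2. The pairs $(q_Q,y_Q)$ are independent of one another and of the $U_i$.

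Let $z_Q$ be the center of the cell containing $y_Q$. For $x\in Q$ we define a path $p_x\colon[0,1]\to\R^n$ from $f(x)$ to $z_Q$. On $[0,\frac12]$ it goes linearly to $f(x_Q)$. On $[\frac12,1]$ it goes with constant speed to the center of $q_Q^0$, and then through centers of cells along shortest paths in $\Gamma$, first to $q_Q$ and then to the cell of $y_Q$. A shortest path is fixed in advance for each pair of cells. The length of $p_x$ is at most $C(R)$. By (W2) and (W3), the closed $\frac1{16}$-neighborhood of $p_x$ lies in $\Omega(q_Q)$ and is at distance at least $\frac18$ from $W$.

For a small $\eta=\eta(R)$ and $x\in Q$ put $\chi=\chi(x)=\min\{2,\dist(x,X\setminus Q)/(\eta\rho)\}$ and
\begin{equation}\label{defg}
g(x)=\begin{cases}p_x(\chi)+\xi(x),&0\le\chi\le1,\\
(2-\chi)(z_Q+\xi(x))+(\chi-1)y_Q,&1\le\chi\le2.\end{cases}
\end{equation}
Outside the sets $Q$ let $g=f+\xi$. The map $f'$ is defined in the same way, with $y_Q$ replaced by the center of the $1/K$-cell that contains it. Almost surely,
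\begin{equation}\label{close}
\dist(f'(X),W)\ge\frac1{4K},\qquad d_W(f,g)\le C(R),\qquad d_W(g,f')\le\frac1{2K}.
\end{equation}
We also have $\abs{f'(x)-f'(x')}\le C(R)d(x,x')/(\eta\rho)$ when $d(x,x')\le\rho$. For points of the same $Q$ this is clear from~\eqref{defg}. In the other cases use $\abs{f'-f-\xi}\le C(R)\chi$, together with the fact that $\chi(x)\le d(x,x')/(\eta\rho)$ for $x\in Q$, $x'\notin Q$. Thus all assertions of the lemma except the one about the range hold with $L=C(R)/\eta$.

\textbf{Step 2: the mean of the image measure.} Fix $Q$ and condition on $q_Q=q$. If $y_Q$ has density $h$, denote the density of $g(x)$ by $T_xh$. This defines a positive linear operator $T_x$ on $L^\infty(\Omega(q))$ that preserves integrals. Its norm is at most $C(R)$. Indeed, for $\chi\le\frac32$ we condition on $y_Q$ and use the distribution of $\xi(x)$ to get $\norm{T_xh}_\infty\le16^n\norm h_1$. For $\chi\ge\frac32$ we condition on $\xi(x)$. Then $y_Q\mapsto g(x)$ maps each cell into itself by a dilation of ratio at least $\frac12$, whence $\norm{T_xh}_\infty\le2^n\norm h_\infty$.

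When $\chi(x)=2$, the operator $T_x$ is the identity $I$. Let $T$ be the $\mu$-average of $T_x$ over $Q$. Theorem~\ref{christ} gives $\norm{T-I}\le C(R)\eta^\alpha$. We fix $\eta$ so that this is at most $4^{-nt}/2$.

Let $h_q$ be the probability density that equals $P^t(q,q')$ on each cell $q'$. On $\Omega(q)$ it lies between $4^{-nt}$ and $1$. Put $h_{Q,q}=T^{-1}h_q$. Then $\norm{h_{Q,q}-h_q}_\infty\le4^{-nt}$, so $h_{Q,q}\ge0$. Its integral is $1$, because $T$ preserves integrals. With this choice the mean of the measure $g_*\mu_V$ has density
\begin{equation}\label{mean}
\sum_Q\sum_q\pi(Q\times q)\,h_q\le\sum_qh_q=1 .
\end{equation}

\textbf{Step 3: the fluctuations.} We now work in the graph $\Gamma'=\Gamma(W,1/K)$, whose vertices we call small cells. Assign points to small cells by the half-open convention. For each $x$ join the small cell of $f(x)$ to that of $g(x)$ by a shortest path in $\Gamma'$, again fixed in advance. By~\eqref{close} and (W1), it has at most $C(R,K)$ edges. Let $J_x$ be the unit flow along this path, viewed as an antisymmetric function on oriented edges, and let $J=\int J_x\,d\mu_V(x)$. Write $\dv$ for the net inflow at a vertex. The masses $M(q')=\mu_V(g^{-1}(q'))$ of the small cells satisfy
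\begin{equation}\label{div}
M-\E M=\dv(J-\E J).
\end{equation}

For an edge $e$ we have $\abs{J_x(e)}\le1$, and $J_x(e)=0$ unless $f(x)$ is within distance $C(R,K)$ of $e$. Moreover, $J_x$ and $J_{x'}$ are independent if $d(x,x')>4\rho$. By~\eqref{mass}, the variance of $J(e)$ is at most $C(R,K)\gamma$. So the event
\begin{equation}\label{bad}
\abs{J(e)-\E J(e)}>\frac{K^{-n}}{4n}
\end{equation}
has probability at most $C(R,K)\gamma$. It is empty for all but finitely many $e$.

Each variable $U_i$ or $(q_Q,y_Q)$ affects $g$ only on a set whose image under $f$ has diameter less than $1$. Hence each event~\eqref{bad} shares variables with at most $C(R,K)$ others. If $\gamma\le\gamma_0(R,K)$, Theorem~\ref{lll} provides an outcome in which none of these events occurs. By~\eqref{mean} we may also assume that $g_*\mu_V$ gives no mass to the boundaries of small cells.

Add to each small cell $q'$ an auxiliary mass $K^{-n}-\E M(q')$, which is nonnegative by~\eqref{mean}. By~\eqref{div}, the cell now holds the mass
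\[
K^{-n}+\dv(J-\E J)(q')\ge K^{-n}/2 .
\]
Move mass along the flow $\E J-J$. A cell has to send out at most $K^{-n}/2$, so it can take this amount proportionally from its own contents, and no mass crosses more than one edge. Afterwards each small cell holds exactly $K^{-n}$. Spread this uniformly over the cell and remove the auxiliary mass. The mass that started at $g(x)$ has traveled at most $2/K$ in the metric $d_W$. In view of~\eqref{close}, the new arrangement has range $3$.
\end{proof}

\section{Construction of walls}\label{secwall}

We embed a nerve of $X$ in general position and give each of its vertices a territory whose volume equals the mass of the vertex. Connectedness of $X$ is used to make all these volumes dyadic rationals with a bounded denominator.

\begin{proof}[Proof of Lemma~\ref{wall}]
Again let $a=1$, $\mu_V=V\mu$ and $\Gamma=\Gamma(W,1)$. The number $V$ is dyadic, and $V=\gamma_*\rho^{-s}\ge\gamma_*$. Fix a $\rho$-net $\{x_i\}$. The constants $\omega,\kappa,\zeta,b$ below are chosen in this order and depend only on $X$ and $n$.

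\textbf{Step 1: shares of cells.} Partition $X$ into Borel sets $X_i$ with $B(x_i,\rho/2)\subset X_i\subset B(x_i,\rho)$. Then $\mu_V(X_i)\ge c$. Fix a dyadic $\omega_0\le\min(c/2,\gamma_*,1)$, and note that $V$ is a multiple of $\omega_0$.

Since $X$ is connected, so is the graph that joins $i$ to $l$ when $d(x_i,x_l)\le2\rho$. Take a rooted spanning tree and process its vertices from the leaves to the root. Each vertex $i$ other than the root passes to its parent a part of $\mu_V|_{X_i}$, of mass less than $\omega_0$, so that the total mass it keeps is a multiple of $\omega_0$. We obtain $\mu_V=\sum\mu_i$, where $\mu_i$ is concentrated on $B(x_i,3\rho)$ and its mass $\abs{\mu_i}$ is a positive multiple of $\omega_0$. Split $\pi=\sum\pi_i$ accordingly.

Let $q_i$ be a cell containing $f(x_i)$. The matrix $\pi_i(X\times q)$ has row sums $\abs{\mu_i}$ and column sums at most $1$. By (W1) it vanishes unless $\dist_\Gamma(q,q_i)\le t_1$, where $t_1$ is an integer constant. The integrality theorem for network flows gives a matrix with the same three properties whose entries are nonnegative multiples of $\omega_0$. Multiply it on the right by $P^{t_1+n}$. The entries $w(i,q)$ of the product are multiples of $\omega=4^{-n(t_1+n)}\omega_0$, and
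\begin{equation}\label{shares}
\sum_qw(i,q)=\abs{\mu_i},\qquad\sum_iw(i,q)\le1 .
\end{equation}

Call $i$ an \emph{owner} of $q$ if $w(i,q)>0$. A cell has at most $1/\omega$ owners. The cells owned by $i$ form a connected subgraph of $\Gamma$ of bounded size. By (W2), their union $\Omega_i$ contains $B(f(x_i),1/4)$.

\textbf{Step 2: rooms and whiskers.} Let $\Sigma$ be the simplicial complex whose simplices are the sets of at most $\nu+1$ indices for which the points $x_i$ have mutual distances at most $6\rho$. Map it linearly to $\R^n$ by sending $i$ to $f(x_i)$. A vertex $i$ belongs to boundedly many simplices, and they all lie in $B(f(x_i),1/10)$. Hence each cell meets boundedly many simplices.

Divide each cell $q$ that has an owner into $\kappa$-cells. Discard those that meet $\partial q$ or a simplex. Shrink the others concentrically to side $\kappa-2\kappa^2$, and call the resulting cubes \emph{rooms}. Since $\nu<n$, the part of $q$ outside the rooms has volume at most $C\kappa$. Fix a dyadic $\kappa\le1/100$ for which this volume is at most $\omega/100$.

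Regard the last coordinate as height. For each owner $i$ of $q$ put
\[
h(i,q)=\sum_{l<i}w(l,q)+\tfrac12w(i,q).
\]
For each room $H\subset q$ let $z(i,H)$ be the point on the vertical axis of $H$ at relative height $h(i,q)$. We join $f(x_i)$ to $z(i,H)$ by a polygonal path, called a \emph{whisker}, as follows. Go to a corner of a $\kappa$-cell containing $f(x_i)$, and from there monotonically along edges of the $\kappa$-grid to the center of a unit cell containing that $\kappa$-cell. Go through centers of adjacent cells of $\Omega_i$ to the center of $q$. Continue along faces of $\kappa$-cells, keeping distance $\kappa$ from $\partial q$, to a point at the height of $z(i,H)$ on the boundary of the $\kappa$-cell of $H$. Finish with a horizontal segment.

A whisker consists of boundedly many segments of length at most $1$. By (W3) it is at distance at least $\kappa$ from $W$ and from $\R^n\setminus\Omega_i$. Its last segment is at distance at least $\kappa^2$ from the rooms other than $H$. Its other segments, like the simplices of $\Sigma$, are at distance at least $\kappa^2$ from all rooms.

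Attach each whisker to $\Sigma$ at its initial vertex, regarding all its other vertices as new. This gives a complex $\Sigma'$ of dimension at most $\nu$, with boundedly many vertices in any unit ball. Label each simplex of $\Sigma$ by one of its vertices, and each simplex of a whisker by the initial vertex of that whisker. Say that labels $i$ and $l$ are \emph{close} if $d(x_i,x_l)\le12\rho$. Simplices with a common vertex have close labels.

\textbf{Step 3: general position.} Let $\zeta=\kappa^2\omega/100$. Move the vertices of $\Sigma'$ one at a time, each by less than $\zeta$. Choose the new position at distance at least $c$ from every affine subspace spanned by at most $n$ previously moved vertices that lie within distance $10$ of the old position. This is possible because only boundedly many proper subspaces have to be avoided.

Two simplices without a common vertex have at most $2\nu+2\le n+1$ vertices in total. If they are within distance $1$ of each other, these vertices span a simplex of bounded diameter whose volume, in its own dimension, is bounded below. So there is a constant $c_3>0$ such that
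\begin{equation}\label{genpos}
\text{simplices at distance less than $c_3$ have a common vertex.}
\end{equation}
From now on $\Sigma$ and the whiskers are in their new positions. Let $v_i$ be the position of the vertex $i$. Using Lemma~\ref{pou}, define
\[
f'(x)=\sum_i\varphi_i(x)v_i .
\]
Then $f'(x)\in\Sigma$ and $\abs{f'-f}<1/4$, so $d_W(f,f')\le1$. Also $\abs{f'(x)-f'(x')}\le Cd(x,x')/\rho$ when $d(x,x')\le\rho$.

\textbf{Step 4: the wall.} Fix a dyadic $b\le\min(\zeta,c_3/5)$ and call the $b$-cells \emph{bricks}. For each whisker choose a chain of distinct bricks that meet it, with consecutive bricks sharing a face. The chain starts with a brick containing $v_i$ and stops at its first brick that lies in a room. For the whisker aimed at $z(i,H)$, this last brick lies in $H$, at relative height within $\omega/100$ of $h(i,q)$. The face between the last two bricks is the \emph{door} of the chain. We now label bricks and declare certain faces \emph{open}.

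(a) A \emph{network brick} is one that lies at distance less than $b$ from a simplex of $\Sigma$, or belongs to a chain without being its last brick. Give it the label of one such simplex, or of the whisker of one such chain. A network brick with label $i$ lies in $\Omega_i$, misses $W$, and is not in a room. Open every face shared by two network bricks. By~\eqref{genpos}, two such bricks have close labels.

(b) Let $q$ be a cell with an owner. The bricks of $q$ outside the rooms are connected through faces, and there is a network brick among them. Choose a spanning forest on these bricks in which each tree contains exactly one network brick. Give the whole tree the label of that brick, and open the faces that correspond to its edges. All labels used in $q$ are owners of $q$. Let $e(i,q)$ be the volume in $q$ that has received the label $i$ so far. Then $\sum_ie(i,q)$ is the volume of $q$ outside the rooms, which is at most $\omega/100$.

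(c) Each owner $i$ of $q$ is still due $(w(i,q)-e(i,q))/b^n$ bricks, a positive integer. By~\eqref{shares}, the rooms of $q$ have enough bricks for all the owners. Deal these requests cyclically to the rooms, one brick at a time and one owner after another. No room is overfilled, and each owner receives the same number of bricks in all rooms of $q$, up to an error of $1$. List the bricks of each room layer by layer from the bottom, and give consecutive runs of the required lengths to the owners in increasing order.

The relative heights at which the run of $i$ begins and ends are within $\omega/10$ of $\sum_{l<i}w(l,q)$ and $\sum_{l\le i}w(l,q)$. Since $w(i,q)\ge\omega$, the run contains all layers within relative height $\omega/4$ of $h(i,q)$. It is therefore connected through faces, and it contains the last brick of the chain from $v_i$ to this room. Label its bricks $i$, open the faces between them, and open the door. By~\eqref{genpos}, the labels on the two sides of the door are close.

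Let $S$ be the union of $W$ and all faces of labeled bricks that have not been opened. No open face lies in $W$, because each of them belongs to a network brick or separates two bricks of the same unit cell. Thus the edges of $\Gamma(S,b)$ at a labeled brick are exactly its open faces, and they lead to bricks with close labels.

\textbf{Step 5: verification.} A face at distance less than $b$ from $\Sigma$ lies between two network bricks. Hence $\dist(\Sigma,S)\ge b$ and $\dist(f'(X),S^+)\ge3b/4$. By Step 3, $(S^+,f',V,b/4,c_1\rho)$ is an arrangement if $c_1$ is small.

A brick containing $f'(x)$ is a network brick. By~\eqref{genpos}, its label $i$ satisfies $d(x,x_i)\le15\rho$. Labels are close along each edge of $\Gamma(S,b)$, so (W1) implies~\eqref{sep}.

It remains to bound the range. By~\eqref{shares} and (c), the bricks with label $i$ have total volume exactly $\abs{\mu_i}$. Couple $\mu_i$ with Lebesgue measure on their union. If $x\in B(x_i,3\rho)$, then $i$ is equal or adjacent in $\Sigma$ to each $l$ with $\varphi_l(x)>0$. So $f'(x)$ is joined to $v_i$ by a path in $\Sigma$ of length at most $1$.

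From $v_i$ one reaches the center of any brick with label $i$ by moving within a simplex of $\Sigma$, then to the center of a brick, and then through the centers of boundedly many bricks across open faces. For a network brick, use the simplex or the chain that supplied its label. For a brick labeled in (b), continue along its tree. For a brick labeled in (c), use the chain, the door and the run. By (W3) the whole path is at distance at least $b/2$ from $S$, and thus avoids $S^+$. The interior of the last brick is also disjoint from $S^+$. Therefore $d_{S^+}(f'(x),y)\le C$ for almost every coupled pair $(x,y)$, and the range is a constant $R_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 3rd ed., Wiley, Hoboken, NJ, 2008.

\bibitem{As} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

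\bibitem{BP} M. Badger and K. Palmer, \emph{Space-filling surfaces: sharp H\"older continuous parameterizations from squares to cubes}, arXiv:2608.21246.

\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem{DT} G. David and T. Toro, \emph{Reifenberg flat metric spaces, snowballs, and embeddings}, Math. Ann. \textbf{315} (1999), 641--710.

\bibitem{DPT} G. C. David, P. Pankka, and J. T. Tyson, \emph{The Heinonen--Semmes problems after thirty years}, arXiv:2510.19179.

\bibitem{GG} M. Gromov and L. Guth, \emph{Generalizations of the Kolmogorov--Barzdin embedding estimates}, Duke Math. J. \textbf{161} (2012), 2549--2603.

\bibitem{KZ} P. Koskela and X. Zhong, \emph{Hardy's inequality and the boundary size}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1151--1158.

\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), no.~58, 3625--3655.

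\bibitem{LR} E. Le Donne and T. Rajala, \emph{Assouad dimension, Nagata dimension, and uniformly close metric tangents}, Indiana Univ. Math. J. \textbf{64} (2015), 21--54.

\bibitem{Me} S. Merenkov, \emph{A Sierpi\'nski carpet with the co-Hopfian property}, Invent. Math. \textbf{180} (2010), 361--388.

\bibitem{NN} A. Naor and O. Neiman, \emph{Assouad's theorem with dimension independent of the snowflaking}, Rev. Mat. Iberoam. \textbf{28} (2012), 1123--1142.

\bibitem{NR} A. Naor and K. Ren, \emph{A threshold phenomenon for embeddings of Euclidean snowflakes and impossibility of dimension reduction}, arXiv:2609.01079.

\bibitem{Sh} E. V. Shchepin, \emph{On surfaces, that fill the space}, arXiv:2610.36766.

\bibitem{Ta} T. Tao, \emph{Embedding the Heisenberg group into a bounded-dimensional Euclidean space with optimal distortion}, Rev. Mat. Iberoam. \textbf{37} (2021), 1--44.

\end{thebibliography}

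\end{document}
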